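\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pac}{\mathcal{P}_{\mathrm{ac}}}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\step}[2]{\bigskip\noindent\underline{Step #1}. #2\par\smallskip}

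\title{The entropic JKO scheme converges at an explicit rate\\ for every convex internal energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baradat, Hraivoronska and Santambrogio showed that the JKO scheme with time step $\tau$ and entropic regularization $\eps$ converges weakly, along subsequences, to the gradient flow equation with an extra term $\frac\alpha2\Delta\rho$ when $\eps/\tau\to\alpha\ge0$. We make this theorem quantitative and remove its smoothness and growth assumptions on the internal energy. On the torus, for every convex internal energy, the convergence is strong in $L^1$, uniformly in time. For bounded initial data, the error in $H^{-1}$ is at most $C(\sqrt{\tau|\log\tau|}+|\sqrt{\eps/\tau}-\sqrt\alpha|)$. For smooth solutions, the error in $L^1$ is at most $C(\tau+|\eps/\tau-\alpha|)$. The powers of $\tau$ are optimal, the constants stay bounded as $\alpha\to0$, and no displacement convexity is required.
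\end{abstract}

\section{Introduction}

\paragraph*{The entropic JKO scheme.}
Consider the following energy on probability densities:
\begin{equation}\label{eq:F}
\mathcal F(\rho):=\int\Big\{V\rho+\frac12(W*\rho)\rho+f(\rho)\Big\}.
\end{equation}
The scheme of Jordan, Kinderlehrer and Otto~\cite{JKO} approximates the gradient flow of $\mathcal F$ for the Wasserstein distance $D$ by a sequence of minimization problems. Peyr\'e~\cite{Pey} proposed to use in these problems the Schr\"odinger cost $D_\eps$, which Sinkhorn's algorithm computes efficiently. This gives
\begin{equation}\label{eq:scheme}
\rho_n\in\argmin_\rho\Big\{\frac{D_\eps(\rho_{n-1},\rho)^2}{2\tau}+\mathcal F(\rho)\Big\},\quad n\ge1,
\qquad\qquad \bar\rho(t):=\rho_{\lceil t/\tau\rceil}.
\end{equation}
Carlier, Duval, Peyr\'e and Schmitzer~\cite{CDPS} proved that the limit is still the gradient flow when $\eps|\log\eps|=O(\tau^2)$. Baradat, Hraivoronska and Santambrogio~\cite{BHS} then treated the regime $\eps/\tau\to\alpha\in[0,+\infty)$. They proved that the curves $\bar\rho$ are precompact for the uniform convergence in the distance $D$, and that their limit points solve
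\begin{equation}\label{eq:PDE}
\partial_t\rho-\Div\big(\rho\nabla(V+W*\rho)\big)=\Delta g(\rho)+\frac\alpha2\Delta\rho,\qquad g(s)=sf'(s)-f(s).
\end{equation}
In their theorem $f$ is convex and $C^3$, and $f'$ blows up at the positive finite endpoints of its domain. When $\alpha=0$ there are further conditions, which for $f(s)=s^m/(m-1)$ require $m>1-1/d$. The proof is by compactness and gives no rate.

A first rate was obtained by Baradat and Cherf~\cite{BC}. On $\R^d$, for a class of energies that are semiconvex along generalized geodesics, they bound by $C(\sqrt\tau+\sqrt{\eps/\tau})$ the Wasserstein distance between the scheme and the solution of the equation \emph{without} the extra diffusion. This bound does not vanish when $\eps/\tau\to\alpha>0$. They point out that the stability theory behind the rates for the classical scheme~\cite{AGS} has no known entropic counterpart. To our knowledge, no rate of convergence towards~\eqref{eq:PDE} was available for $\alpha>0$.

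\paragraph*{Our contribution.}
We work in the setting of~\cite{BHS}, with any convex lower semicontinuous $f$ that is finite near $1$. This includes very fast diffusions, pressures $g$ with flat parts or jumps, and the density constraint of crowd motion models~\cite{MRS}. We prove the following.
\begin{itemize}
\item The convergence holds for all such $f$ and all $\alpha\ge0$, in the strong topology of $L^\infty(0,T;L^1)$ (Theorem~\ref{thm:conv}).
\item If $\rho_0$ is bounded and $\eps=\alpha\tau$, the error in $H^{-1}$ is $O(\sqrt{\tau|\log\tau|})$. The constant is uniform for bounded $\alpha$, and depends on $f$ only through the initial energy (Theorem~\ref{thm:rate}).
\item If the solution is smooth, the error in $L^1$ is $O(\tau+|\eps/\tau-\alpha|)$ (Theorem~\ref{thm:smooth}).
\end{itemize}
We also prove that the limit is the same if the heat kernel in $D_\eps$ is replaced by the Gibbs kernel of the squared distance, as conjectured in~\cite[Section~2.2]{BHS}. Finally, letting $\eps\to0$ gives the same rates for the classical JKO scheme, without McCann's condition on $f$.

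The proofs rest on two estimates for a single step, both uniform as $\eps/\tau\to0$. The first controls in $L^1$ the dependence on the potential (Proposition~\ref{prop:potential}). The second is a consistency formula whose remainder involves only the modulus of continuity of the gradient of the test function (Proposition~\ref{prop:consistency}). It allows us to use the stability of the limit equation in $H^{-1}$ in place of a stability property of the scheme in the Wasserstein distance.

Several ingredients come from earlier work. The $L^1$ contraction principle for the classical scheme is due to Jacobs, Kim and Tong~\cite{JKT}, and L\'eger and Sylvestre~\cite{LS} proved comparison principles that cover entropic costs. Lemma~\ref{lem:comparison} is a version of these results with error terms. For $BV$ bounds in the classical scheme, see~\cite{DMSV}. From~\cite{BHS} we take the use of the heat flow as a competitor, and the idea of bounding the gradients of the new density by the backward cost of the step. The $H^{-1}$ method is classical for equations like~\eqref{eq:PDE}, see~\cite{BS}. So are the use of log-Lipschitz fields generated by bounded densities, see~\cite{Loe}, and the way we handle time interpolants, see~\cite{NSV}.

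\paragraph{Context and notations.}
The space is $\T^d=\R^d/\Z^d$, and functions on $\T^d$ are identified with periodic functions on $\R^d$.
\begin{itemize}
\item $\Pac$ is the set of probability densities, $H(\rho)=\int\rho\log\rho\ge0$ is the entropy, and $H(\cdot|\cdot)$ is the relative entropy.
\item $\Gauss_t$ is the centered Gaussian density of covariance $tI$ on $\R^d$, and $\sigma_t$ is its periodization. We set $P_tu:=\sigma_t*u$ and $Q_t:=\int_0^1P_{st}\D s$, so that $P_t-I=\frac t2\Delta Q_t$.
\item $\|\cdot\|_q$ is the norm of $L^q(\T^d)$, and $|u|_{BV}:=\sum_i|\partial_iu|(\T^d)$. Hessians are measured in operator norm. If $\int u=0$, then $\|u\|_{-1}:=\|\nabla(-\Delta)^{-1}u\|_2$.
\item We always write $\kappa:=\eps/\tau$ and $U[\rho]:=V+W*\rho$.
\end{itemize}

\paragraph{Outline of the paper.}
Section~\ref{sec:main} contains the definitions and the statements. Section~\ref{sec:step} studies one step of the scheme with a given potential. The theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:complements} deals with the two other schemes and with optimality.

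\section{Key notions and main results}\label{sec:main}

\subsection{The Schr\"odinger cost}

Let $\Pi(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$, so that $D(\mu,\nu)^2=\min_{\gamma\in\Pi(\mu,\nu)}\int\dist^2\D\gamma$. We use only the static form of the Schr\"odinger cost; see~\cite{Leo,BHS} for the equivalent dynamic forms.

\begin{Def}
Let $R_\eps:=\sigma_\eps(y-x)\D x\D y$. For $\mu,\nu\in\Pac$,
\[
\frac{D_\eps(\mu,\nu)^2}2:=\eps\min_{\gamma\in\Pi(\mu,\nu)}H(\gamma|R_\eps).
\]
\end{Def}

This quantity is convex and weakly lower semicontinuous. It is at least $\eps H(\nu)$, and it is finite exactly when $H(\mu)$ and $H(\nu)$ are. Under the assumption below, minimizers in~\eqref{eq:scheme} therefore exist by the direct method. Our results hold for any choice of them.

\subsection{Assumptions and notion of solution}

\begin{Ass}\label{ass}
The potentials $V$ and $W$ are $C^2$, and $W$ is even. The function $f:\R_+\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, and the endpoints $d_\pm$ of its domain satisfy $d_-<1<d_+$. The initial density $\rho_0\in\Pac$ satisfies $\mathcal F(\rho_0)<+\infty$ and $H(\rho_0)<+\infty$.
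\end{Ass}

Taking $W$ even is no restriction, since $\mathcal F$ only sees the even part of $W$. We set
\[
L:=\|\nabla^2V\|_\infty+\|\nabla^2W\|_\infty,\qquad\tau_0:=\frac1{2+2L}.
\]

As $f$ may be nonsmooth, the pressure law is a monotone graph. For $s\in(d_-,d_+)$ let $g(s):=sf'(s+)-f(s)=f^*(f'(s+))$, where the Legendre transform $f^*$ is nondecreasing. Set $g:=-\infty$ on $(0,d_-]$ and $g:=+\infty$ on $[d_+,+\infty)$. Then $g$ is nondecreasing on $(0,+\infty)$, and we define
\[
G(s):=[g(s-),g(s+)]\cap\R,\quad s\ge0,\qquad\text{with }g(0-):=g(0+).
\]
The monotonicity of $f^*$ and of $\partial f$ gives
\begin{equation}\label{eq:graph}
s>0,\quad p\in\partial f(s)\quad\Longrightarrow\quad f^*(p)=sp-f(s)\in G(s).
\end{equation}

\begin{Def}\label{def:sol}
A curve of probability densities $\rho\in C([0,T];L^1(\T^d))$ is a \emph{weak solution} of~\eqref{eq:PDE} starting from $\rho_0$ if there is $\pi\in L^1((0,T)\times\T^d)$ such that $\pi\in G(\rho)$ a.e.\ and, for all $\xi\in C^\infty(\T^d)$ and $t\in[0,T]$,
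\begin{equation}\label{eq:weak}
\int\xi\,(\rho(t)-\rho_0)=\int_0^t\!\!\int\Big\{\Big(\pi+\frac\alpha2\rho\Big)\Delta\xi-\rho\nabla U[\rho]\cdot\nabla\xi\Big\}.
\end{equation}
\end{Def}

\begin{Rem}
For the functions $f$ of~\cite{BHS}, each $G(s)$ has at most one element. Then $\pi=g(\rho)\in L^1$, and we recover the solutions of that paper. If $f=0$ on $[0,d_+]$ and $f=+\infty$ beyond, the condition reads $\rho\le d_+$, $\pi\ge0$ and $\pi(d_+-\rho)=0$.
\end{Rem}

\subsection{Precise statement of the main results}

In all the statements, Assumption~\ref{ass} is in force and $T>0$ is fixed.

\begin{Thm}\label{thm:conv}
Let $\tau_k,\eps_k>0$ satisfy $\tau_k\to0$ and $\eps_k/\tau_k\to\alpha\in[0,+\infty)$, and let $\bar\rho^k$ be given by~\eqref{eq:scheme}.
\begin{itemize}
\item Every subsequence has a further subsequence along which
\[
\sup_{t\in[0,T]}\|\bar\rho^k(t)-\rho(t)\|_1\longrightarrow0,
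\]
where $\rho$ is a weak solution of~\eqref{eq:PDE} starting from $\rho_0$.
\item If $\rho_0$ is bounded, there is exactly one bounded weak solution $\rho^\alpha$ starting from $\rho_0$, and the whole sequence converges to it. If $W=0$, the whole sequence converges even when $\rho_0$ is unbounded.
\end{itemize}
\end{Thm}

\begin{Thm}\label{thm:rate}
Assume that $\rho_0$ is bounded. Let $\tau\le\tau_0$, $\kappa=\eps/\tau\in(0,\bar\alpha]$ and $\alpha\in[0,\bar\alpha]$, and set
\[
\eta:=\sqrt{\tau|\log\tau|}+|\sqrt\kappa-\sqrt\alpha|.
\]
There is $C$, depending only on $d$ and on upper bounds for $T$, $\bar\alpha$, $L$, $\|\rho_0\|_\infty$ and $\int f(\rho_0)-f(1)$, such that
\begin{equation}\label{eq:rate}
\sup_{t\in[0,T]}\|\bar\rho(t)-\rho^\alpha(t)\|_{-1}+\sqrt\kappa\,\|\bar\rho-\rho^\alpha\|_{L^2((0,T)\times\T^d)}\le C\eta.
\end{equation}
In addition:
\begin{enumerate}
\item[(a)] If $\rho_0\ge m>0$, then $\sup_{t\le T}D(\bar\rho(t),\rho^\alpha(t))\le C\eta/\sqrt m$.
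\item[(b)] If $\rho_0\in BV$ and $V,W\in C^3$, then $\sup_{t\le T}\|\bar\rho(t)-\rho^\alpha(t)\|_1\le C'\sqrt\eta$, where $C'$ also depends on the corresponding norms.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:smooth}
Let $V,W\in C^\infty$ and $\alpha\in[0,\bar\alpha]$. Assume that $\rho_0$ is bounded, that $\rho^\alpha\in C^\infty([0,T]\times\T^d)$, and that $\rho^\alpha$ takes its values in an open subinterval of $(d_-,d_+)$ on which $f$ is $C^\infty$. There is $C$ such that for all $\tau\le\tau_0$ and $\kappa\in(0,\bar\alpha]$,
\[
\max_{n\tau\le T}\|\rho_n-\rho^\alpha(n\tau)\|_1\le C\big(\tau+|\kappa-\alpha|\big).
\]
\end{Thm}

\begin{Rem}
Suppose that $V,W,\rho_0$ are smooth, that $\rho_0>0$, and that $f$ is smooth on $(0,+\infty)$. By Lemma~\ref{lem:bounds}, $\rho^\alpha$ stays between two positive constants. If $\alpha>0$ or $f''>0$, the equation is then uniformly parabolic, and the regularity required in Theorem~\ref{thm:smooth} is classical~\cite{LSU}.
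\end{Rem}

These results carry over to two related schemes.

\begin{Cor}\label{cor:other}
\begin{enumerate}
\item Replace $D_\eps(\mu,\nu)^2/2$ in~\eqref{eq:scheme} by
\[
\min_{\gamma\in\Pi(\mu,\nu)}\Big\{\frac12\int\dist^2\D\gamma+\eps H(\gamma|\Leb\otimes\Leb)\Big\}.
\]
Then Theorem~\ref{thm:conv}, points (a) and (b) of Theorem~\ref{thm:rate}, and Theorem~\ref{thm:smooth} remain true.
\item Replace $D_\eps$ by $D$ in~\eqref{eq:scheme}. Then Theorems~\ref{thm:rate} and~\ref{thm:smooth} hold with $\kappa=0$, for any sequence of minimizers in $\Pac$.
\end{enumerate}
\end{Cor}

\begin{Rem}
We show in Section~\ref{sec:optimal} that the power $\tau^{1/2}$ in~\eqref{eq:rate}, the term $\sqrt\kappa$ in $\eta$ when $\alpha=0$, and the order $\tau$ in Theorem~\ref{thm:smooth} cannot be improved. We do not know whether the logarithm is necessary for $d\ge2$. For $d=1$ the proof gives~\eqref{eq:rate} without it.

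For $\alpha=0$, point (a) has the order of the bound in~\cite{BC} up to the logarithm, with no displacement convexity. It does not contain that result, which is set on $\R^d$ and allows abstract energies and densities that vanish or are unbounded.
\end{Rem}

\section{Preliminaries on one step of the scheme}\label{sec:step}

In this section $\tau,\eps>0$ are fixed, $K:=P_\eps$, and $U\in C^2(\T^d)$ is a given potential. We start with the optimality conditions, written in the scaling form used in~\cite{Pey}. We include a proof because $f$ is not smooth.

\begin{Prop}\label{prop:step}
Let $\mu\in\Pac$. There are Lipschitz functions $\nu>0$ and $p$ such that
\begin{equation}\label{eq:system}
p\in\partial f(\nu)\quad\text{and}\quad\nu=b\,Ka,\qquad\text{where}\quad b:=e^{-(p+U)/\kappa},\quad a:=\frac\mu{Kb}.
\end{equation}
The function $\nu$ belongs to $\Pac$ and is uniquely determined; we denote it by $S_U\mu$. If $H(\mu)<+\infty$, it is the only minimizer in $\Pac$ of
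\begin{equation}\label{eq:frozen}
\nu'\longmapsto\frac{D_\eps(\mu,\nu')^2}{2\tau}+\int\big\{U\nu'+f(\nu')\big\}.
\end{equation}
Finally, $\pi:=f^*(p)$ is Lipschitz and $\pi\in G(\nu)$. With $\psi:=\kappa\log Ka-U$, we have a.e.
\begin{equation}\label{eq:gradients}
\nabla\pi=\nu\nabla p,\qquad|\nabla p|\le|\nabla\psi|,\qquad\kappa|\nabla\log\nu|\le|\nabla\psi|.
\end{equation}
\end{Prop}

\begin{proof}
For $z\in\R$, let $\Theta(z)$ be the minimizer of $s\mapsto f(s)+\kappa(s\log s-s)-zs$. It is positive, because $s\log s$ has slope $-\infty$ at $0$, and it is characterized by $z-\kappa\log\Theta(z)\in\partial f(\Theta(z))$. Since $\partial f$ is monotone, the increments of $\kappa\log\Theta(z)$ and of $z-\kappa\log\Theta(z)$ never have opposite signs. These two functions add up to $z$, so both are nondecreasing and $1$-Lipschitz. Also, $\Theta$ takes every value in $(d_-,d_+)$.

Given a probability measure $\lambda$ on $\T^d$ and $c\in\R$, set
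\[
z:=\kappa\log K\lambda-U+c,\qquad\nu:=\Theta(z),\qquad p:=z-\kappa\log\nu,
\]
and define $b$ and $a$ as in~\eqref{eq:system}. The function $\log K\lambda$ is bounded independently of $\lambda$. So there is $c_0>0$ such that, for every $\lambda$, we have $\nu>1$ if $c=c_0$ and $\nu<1$ if $c=-c_0$. The map
\[
(\lambda,c)\longmapsto\Big(\frac a{\int a},\ \text{projection of }c+1-\int\nu\text{ onto }[-c_0,c_0]\Big)
\]
is continuous from $\mathcal P(\T^d)\times[-c_0,c_0]$ to itself, for the weak topology on measures. By the Schauder--Tychonoff theorem it has a fixed point. There $c\neq\pm c_0$, and hence $\int\nu=1$. Moreover $a$ is a multiple of $\lambda$, so $bKa$ is a multiple of $e^{(z-p)/\kappa}=\nu$. As $\int bKa=\int aKb=1$, we obtain~\eqref{eq:system}.

It follows that $z=p+\kappa\log\nu=\psi$. Thus $p$ and $\kappa\log\nu$ are $1$-Lipschitz functions of $\psi$, which gives their regularity and the inequalities in~\eqref{eq:gradients}. Since $\nu\in\partial f^*(p)$, the increment $\pi(y')-\pi(y)$ lies between $\nu(y)(p(y')-p(y))$ and $\nu(y')(p(y')-p(y))$. Hence $\pi$ is Lipschitz and $\nabla\pi=\nu\nabla p$. The inclusion $\pi\in G(\nu)$ is~\eqref{eq:graph}.

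Now take any solution of~\eqref{eq:system} and let $\gamma:=a(x)b(y)R_\eps\in\Pi(\mu,\nu)$. Its density with respect to $\mu R_\eps:=\mu(x)R_\eps$ is $b(y)/Kb(x)$. So for $\nu'\in\Pac$ and $\gamma'\in\Pi(\mu,\nu')$,
\begin{equation}\label{eq:verification}
\kappa H(\gamma'|\mu R_\eps)+\int\{U\nu'+f(\nu')\}=\kappa H(\gamma'|\gamma)+\int\{f(\nu')-p\nu'\}-\kappa\int\mu\log Kb.
\end{equation}
As $p\in\partial f(\nu)$, the right-hand side is minimal at $\gamma'=\gamma$ and only there. This proves uniqueness. It also proves the statement on~\eqref{eq:frozen}, because $H(\gamma'|R_\eps)=H(\gamma'|\mu R_\eps)+H(\mu)$.
\end{proof}

\begin{Cor}\label{cor:frozen}
If $(\rho_n)$ satisfies~\eqref{eq:scheme}, then $\rho_n=S_{U[\rho_n]}\rho_{n-1}$ for all $n\ge1$.
\end{Cor}

\begin{proof}
Take $U=U[\rho_n]$ and $\mu=\rho_{n-1}$. Along a segment $\rho_n+s(\nu'-\rho_n)$, the functionals in~\eqref{eq:scheme} and~\eqref{eq:frozen} differ by a constant plus $O(s^2)$. The second one is convex, so it is minimal at $\rho_n$.
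\end{proof}

The next lemma compares $S_U\mu$ with an approximate solution of~\eqref{eq:system}.

\begin{Lem}\label{lem:comparison}
Let $\mu\in\Pac$. Let $\nu_*,p_*$ be continuous functions with $p_*\in\partial f(\nu_*)$, let $b_*:=e^{-(p_*+U)/\kappa}$, and let $a_*\ge0$ be integrable. For each choice of sign,
\[
\int(S_U\mu-\nu_*)_\pm\le\int(\mu-a_*Kb_*)_\pm+\int(b_*Ka_*-\nu_*)_\pm.
\]
In particular, $\|S_U\mu-S_U\mu'\|_1\le\|\mu-\mu'\|_1$ for all $\mu,\mu'\in\Pac$.
\end{Lem}

\begin{proof}
Let $(\nu,p,a,b)$ solve~\eqref{eq:system}. Set $A:=\{a>a_*\}$ and $B:=\{p>p_*\}\cup\{\nu>\nu_*\}$. By monotonicity of $\partial f$, we have $\nu\ge\nu_*$ and $b\le b_*$ on $B$, and the reverse inequalities hold on $B^c$. So the signed measure $\theta:=(a(x)b(y)-a_*(x)b_*(y))R_\eps$ is nonpositive on $A^c\times B$ and nonnegative on $A\times B^c$. Therefore
\[
\int_B(\nu-b_*Ka_*)=\theta(\T^d\times B)\le\theta(A\times B)\le\theta(A\times\T^d)=\int_A(\mu-a_*Kb_*).
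\]
Since $\int(\nu-\nu_*)_+=\int_B(\nu-\nu_*)$, this gives the inequality for positive parts. For negative parts, reverse the inequalities defining $A$ and $B$.
\end{proof}

Comparison with constants gives bounds that do not depend on $\eps$.

\begin{Lem}\label{lem:bounds}
Let $\|\nabla^2U\|_\infty\le L$ and $\tau L<1$. If $\mu\in\Pac$ and $0\le m\le\mu\le M$, then
\[
(1-\tau L)^dm\le S_U\mu\le(1+\tau L)^dM.
\]
\end{Lem}

\begin{proof}
Let $w:=e^{-U/\kappa}$ and fix $y\in\R^d$. We have
\begin{equation}\label{eq:wKw}
w(y)\,K\Big(\frac1{Kw}\Big)(y)=\int_{\R^d}\frac{\Gauss_\eps(y-x)w(y)}{(\Gauss_\eps*w)(x)}\D x.
\end{equation}
For $\ell=\pm L$, define $w_\ell$ like $w$, with $U(y')$ replaced by $U(y)+\nabla U(y)\cdot(y'-y)+\frac\ell2|y'-y|^2$. Then $w_L\le w\le w_{-L}$, with equality at $y$. With $w_\ell$ in place of $w$, the integrand in~\eqref{eq:wKw} is the value at $y$ of the Gaussian density with covariance $\eps(1+\tau\ell)^{-1}I$ and mean $y+(1+\tau\ell)^{-1}(x-y-\tau\nabla U(y))$. Its integral in $x$ is $(1+\tau\ell)^d$. Hence
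\[
(1-\tau L)^d\le wK(1/Kw)\le(1+\tau L)^d.
\]

Let $M':=(1+\tau L)^dM\ge1$. If $M'\ge d_+$, the upper bound holds because $S_U\mu\le d_+$. Otherwise, apply Lemma~\ref{lem:comparison} with $\nu_*=M'$, a constant $p_*\in\partial f(M')$, and $a_*=M/Kb_*$. Then $a_*Kb_*=M\ge\mu$ and $b_*Ka_*=MwK(1/Kw)\le\nu_*$, so $S_U\mu\le M'$. The lower bound is trivial if $(1-\tau L)^dm\le d_-$, and otherwise follows in the same way from the inequality for negative parts.
\end{proof}

We turn to the dependence on the potential. Although $U$ enters~\eqref{eq:system} through $U/\kappa$, the estimate does not involve $\kappa$.

\begin{Prop}\label{prop:potential}
Let $\mu\in\Pac\cap L^\infty\cap BV$ and $u\in C^2(\T^d)$. Then
\begin{equation}\label{eq:potential}
\|S_{U+u}\mu-S_U\mu\|_1\le\tau\Big(\|\nabla u\|_\infty|\mu|_{BV}+d\,\|\nabla^2u\|_\infty\|\mu\|_\infty\Big).
\end{equation}
If $U\in C^3$, then for a dimensional constant $C_d$,
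\begin{equation}\label{eq:BV}
|S_U\mu|_{BV}\le\big(1+d\tau\|\nabla^2U\|_\infty\big)|\mu|_{BV}+C_d\,\tau\|\nabla^3U\|_\infty\|\mu\|_\infty.
\end{equation}
\end{Prop}

\begin{proof}
By mollification and $L^1$ contraction, we may assume in~\eqref{eq:potential} that $\mu$ is smooth. Let $(\nu,p,a,b)$ solve~\eqref{eq:system}, and for $h\in\R$ set $b_h:=be^{-hu/\kappa}$ and $\nu_h:=b_hK(\mu/Kb_h)$. Lemma~\ref{lem:comparison}, with the potential $U+hu$ and $(\nu_*,p_*,a_*)=(\nu,p,\mu/Kb_h)$, gives
\begin{equation}\label{eq:defect}
\|S_{U+hu}\mu-S_U\mu\|_1\le\|\nu_h-\nu_0\|_1.
\end{equation}
For $x,y\in\R^d$, let $k(x,y):=\Gauss_\eps(y-x)b(y)/Kb(x)$. This is a probability density in $y$, and we call $\bar y(x)$ its mean. The map $h\mapsto\nu_h$ is differentiable in $L^\infty$, and its derivative at $0$ is
\[
\dot\nu(y)=\frac1\kappa\int_{\R^d}\!\int_{\R^d}\mu(x)k(x,y)k(x,y')\big(u(y')-u(y)\big)\D y'\D x.
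\]
Direct differentiation gives $\eps\nabla_xk(x,y)=(y-\bar y(x))k(x,y)$. We deduce two identities, the first by an integration by parts in $x$:
\begin{gather*}
\int_{\R^d}\mu(x)k(x,y)(\bar y(x)-y)\D x=\eps\int_{\R^d}\nabla\mu(x)k(x,y)\D x,\\
\frac12\iint k(x,y)k(x,y')|y'-y|^2\D y\D y'=\int|y-\bar y(x)|^2k(x,y)\D y=\eps\Div\bar y(x).
\end{gather*}
In $\dot\nu$, write $u(y')-u(y)$ as $\nabla u(y)\cdot(y'-y)$ plus a remainder bounded by $\frac12\|\nabla^2u\|_\infty|y'-y|^2$. Apply the first identity to the linear term, take absolute values, and integrate over $y\in[0,1)^d$. By periodicity, we may integrate over $x\in[0,1)^d$ and $y\in\R^d$ instead. The second identity then yields
\[
\|\dot\nu\|_1\le\frac\eps\kappa\Big(\|\nabla u\|_\infty\|\nabla\mu\|_1+\|\nabla^2u\|_\infty\int_{\T^d}\mu\Div\bar y\Big).
\]
Now $\Div\bar y\ge0$, and $\int_{\T^d}\Div\bar y=d$ because $\bar y(x)-x$ is periodic. So $\|\dot\nu\|_1$ is at most the right-hand side of~\eqref{eq:potential}. This bound does not depend on $U$. By~\eqref{eq:defect}, it therefore bounds the pointwise Lipschitz constant of $s\mapsto S_{U+su}\mu\in L^1$ at every $s$, and~\eqref{eq:potential} follows.

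For~\eqref{eq:BV}, note that $\nu(\cdot+h)=S_{U(\cdot+h)}\big(\mu(\cdot+h)\big)$ for $h\in\R^d$. Hence $\|\nu(\cdot+h)-\nu\|_1$ is at most $\|\mu(\cdot+h)-\mu\|_1$ plus the right-hand side of~\eqref{eq:potential} for $u=U(\cdot+h)-U$. Divide by $|h|$, let $h\to0$ along each coordinate axis, and sum.
\end{proof}

The last proposition of this section uses two classical facts on Gaussian measures. The first is Talagrand's inequality~\cite{Tal}: the squared Wasserstein distance between $\Gauss_\eps$ and a probability measure $\lambda$ on $\R^d$ is at most $2\eps H(\lambda|\Gauss_\eps)$. The second is the covariance identity (see~\cite{BGH}): if $\Gamma,\Gamma'$ are independent with law $\Gauss_\eps$ and $u,w$ are Lipschitz, then
\begin{equation}\label{eq:cov}
\operatorname{Cov}\big(u(\Gamma),w(\Gamma)\big)=\eps\int_0^1\EE\Big[\nabla u(\Gamma)\cdot\nabla w\big(s\Gamma+\sqrt{1-s^2}\,\Gamma'\big)\Big]\D s.
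\end{equation}
We set $J(\rho):=\int f(\rho)-f(1)+\kappa H(\rho)$, which is nonnegative by Jensen's inequality.

\begin{Prop}\label{prop:consistency}
Let $\kappa\le\bar\alpha$, $\|\nabla^2U\|_\infty\le L$ and $\mu\in\Pac$ with $J(\mu)<+\infty$. Let $\nu,p,\pi$ be as in Proposition~\ref{prop:step}. There are a number $E\ge\tau$ and a constant $C=C(d,L,\bar\alpha)$ such that
\begin{gather}
\tfrac12E+J(\nu)\le J(\mu)+C\tau,\label{eq:energy}\\
D(\mu,K\nu)^2\le2\tau E,\qquad\tau\int\big(|\nabla p|^2+\kappa^2|\nabla\log\nu|^2\big)\nu\le CE.\label{eq:dissipation}
\end{gather}
Moreover, if $\xi\in C^1(\T^d)$ satisfies
\begin{equation}\label{eq:modulus}
|\nabla\xi(x)-\nabla\xi(x')|\le\Lambda\big(|x-x'|+\tau\big)\qquad\text{for all }x,x'\in\R^d,
\end{equation}
then
\begin{equation}\label{eq:consistency}
\Big|\int\xi\,(\nu-K\mu)+\tau\int Q_{2\eps}\nabla\xi\cdot(\nabla\pi+\nu\nabla U)\Big|\le C\Lambda\tau E.
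\end{equation}
\end{Prop}

\begin{proof}
\underline{A coupling}. Let $(X,Z)\in\T^d\times\R^d$ have density $a(x)\Gauss_\eps(z)b(x+z)$, and let $Y:=X+Z\in\T^d$. Then $X$ has law $\mu$ and $Y$ has law $\nu$. Given $Y=y$, the density of $Z$ is $\Gauss_\eps(z)a(y-z)/Ka(y)$. Define
\[
E:=\tau+\kappa\,\EE\log\frac{a(X)}{Ka(Y)}.
\]
The expectation is finite because $H(\mu)$ is. It is the average relative entropy of the conditional law of $Z$ with respect to $\Gauss_\eps$, so $E\ge\tau$. Apply Talagrand's inequality conditionally on $Y$, with a measurable choice of optimal couplings. We obtain a random vector $Z'$ of law $\Gauss_\eps$, \emph{independent of $Y$}, such that
\begin{equation}\label{eq:coupling}
\EE|Z-Z'|^2\le2\tau E.
\end{equation}

\smallskip\noindent\underline{Proof of~\eqref{eq:dissipation}}. The laws of $Y-Z$ and $Y-Z'$ are $\mu$ and $K\nu$, which gives the first inequality. Differentiating the Gaussian kernel in $Ka$, we find
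\[
\nabla(\psi+U)(y)=\kappa\nabla\log Ka(y)=-\frac1\tau\EE[Z\,|\,Y=y]=-\frac1\tau\EE[Z-Z'\,|\,Y=y].
\]
Hence $\tau\int|\nabla(\psi+U)|^2\nu\le2E$. By periodicity $\|\nabla U\|_\infty\le\sqrt d\,L$. We conclude with~\eqref{eq:gradients} and $\tau\le E$.

\smallskip\noindent\underline{Proof of~\eqref{eq:energy}}. Since $b=\nu/Ka$ and $aKb=\mu$, the plan $\gamma$ of Proposition~\ref{prop:step} satisfies
\[
\kappa H(\gamma|\mu R_\eps)=\kappa\,\EE\log\frac{b(Y)}{Kb(X)}=E-\tau+\kappa H(\nu)-\kappa H(\mu).
\]
Compare it in~\eqref{eq:verification} with $\gamma'=\mu R_\eps$, whose second marginal is $K\mu$. As $\int f(K\mu)\le\int f(\mu)$, we get
\begin{align*}
E-\tau+J(\nu)-J(\mu)\le\int U(K\mu-\nu)&=\int KU\,(\mu-K\nu)+\int(K^2U-U)\nu\\
&\le\sqrt d\,L\sqrt{2\tau E}+dL\eps\le\tfrac12E+C\tau.
\end{align*}

\smallskip\noindent\underline{Proof of~\eqref{eq:consistency}}. Let $v:=-\nabla(p+U)$, so that $\eps\nabla b=\tau vb$ and $\tau\,\EE|v(Y)|^2\le CE$. Apply~\eqref{eq:cov} to $b(x+\cdot)$ and $\xi(x+\cdot)$, multiply by $a(x)$ and integrate in $x$. This gives the exact formula
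\[
\int\xi\,(\nu-K\mu)=\tau\int_0^1\EE\Big[v(Y)\cdot\big(P_{(1-s^2)\eps}\nabla\xi\big)\big(Y-(1-s)Z\big)\Big]\D s.
\]
The heat semigroup preserves~\eqref{eq:modulus}. By~\eqref{eq:coupling} and the Cauchy--Schwarz inequality, replacing $Z$ by $Z'$ thus changes the right-hand side by at most
\[
\tau\Lambda\,\EE\big[|v(Y)|(|Z-Z'|+\tau)\big]\le C\Lambda\sqrt{\tau E}\,\big(\sqrt{2\tau E}+\tau\big)\le C\Lambda\tau E.
\]
Since $Z'$ is independent of $Y$, averaging over it applies $P_{(1-s)^2\eps}$. As $1-s^2+(1-s)^2=2(1-s)$, the modified right-hand side equals $\tau\int Q_{2\eps}\nabla\xi\cdot v\,\nu$. Finally, $v\nu=-\nabla\pi-\nu\nabla U$.
\end{proof}

\section{Proof of Theorems~\ref{thm:conv}, \ref{thm:rate} and~\ref{thm:smooth}}\label{sec:proof}

Let $\tau\le\tau_0$, $\kappa\le\bar\alpha$, $N:=\lceil T/\tau\rceil$ and $t_n:=n\tau$. With Corollary~\ref{cor:other} in mind, we prove the theorems for all sequences starting from $\rho_0$ such that, for $1\le n\le N$,
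\begin{equation}\label{eq:admissible}
\rho_n=S_{U_n}\rho_{n-1},\qquad U_n=U[\lambda_n],\qquad\lambda_n\in\Pac,\qquad\|\lambda_n-\rho_n\|_1\le C_0\tau.
\end{equation}
Here $C_0$ is a fixed number, on which the constants may depend. By Corollary~\ref{cor:frozen}, the scheme~\eqref{eq:scheme} satisfies~\eqref{eq:admissible} with $C_0=0$. Note that $\|\nabla^2U_n\|_\infty\le L$. We write $p_n,\pi_n,E_n$ for the objects of Section~\ref{sec:step} at step $n$, and we set $j_n:=\nabla\pi_n+\rho_n\nabla U_n$ and $\bar\pi(t):=\pi_{\lceil t/\tau\rceil}$ for $t>0$.

Steps 1 to 5 prove Theorem~\ref{thm:conv}. Steps 6 to 8 prove Theorem~\ref{thm:rate}, and Steps 9 and 10 prove Theorem~\ref{thm:smooth}.

\step{1}{Basic estimates.}
Summing~\eqref{eq:energy} gives
\begin{equation}\label{eq:sumE}
\sum_{n=1}^NE_n\le2J(\rho_0)+C(T+1)\le C.
\end{equation}
Convolution does not increase $D$, so~\eqref{eq:dissipation} yields, for $l<n\le N$,
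\[
D\big(\rho_l,P_{(n-l)\eps}\rho_n\big)\le\sum_{i=l+1}^n\sqrt{2\tau E_i}\le C\sqrt{t_n-t_l}.
\]
Together with $D(P_s\rho_n,\rho_n)\le\sqrt{ds}$, this gives
\begin{equation}\label{eq:holder}
D(\bar\rho(s),\bar\rho(t))\le C\sqrt{|t-s|+\tau},\qquad s,t\in[0,T].
\end{equation}
Since $K-I=\frac\eps2\Delta Q_\eps$, estimate~\eqref{eq:consistency} can be written as follows: for $\xi\in C^1\cap H^2$ satisfying~\eqref{eq:modulus},
\begin{equation}\label{eq:discrete}
\Big|\int\xi\,\frac{\rho_n-\rho_{n-1}}\tau-\frac\kappa2\int\Delta\xi\,Q_\eps\rho_{n-1}+\int Q_{2\eps}\nabla\xi\cdot j_n\Big|\le C\Lambda E_n.
\end{equation}

\step{2}{Strong compactness.}
We claim that all the densities $\rho_n$, $n\le N$, lie in a compact subset $\mathcal K$ of $L^1$ which does not depend on $\tau$, $\eps$ or $(\lambda_n)$.

Let $\omega$ be the sum of the moduli of continuity of $\nabla^2V$ and $\nabla^2W$. Let $U_n^r$ be the convolution of $U_n$ with a standard mollifier supported in the ball of radius $r$. Then $\|\nabla^2U_n^r\|_\infty\le L$ and
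\[
\|\nabla(U_n^r-U_n)\|_\infty\le Lr,\qquad\|\nabla^2(U_n^r-U_n)\|_\infty\le\omega(r),\qquad\|\nabla^3U_n^r\|_\infty\le C\frac{\omega(r)}r.
\]
Take a smooth $\mu_0\in\Pac$ and define $\mu_n:=S_{U_n^r}\mu_{n-1}$. By Lemma~\ref{lem:bounds} and~\eqref{eq:BV}, for $n\le N$,
\[
\|\mu_n\|_\infty\le C(\mu_0),\qquad|\mu_n|_{BV}\le C(\mu_0)\Big(1+\frac{\omega(r)}r\Big).
\]
By contraction, $\|\rho_n-\mu_n\|_1\le\|\rho_{n-1}-\mu_{n-1}\|_1+\|S_{U_n}\mu_{n-1}-S_{U_n^r}\mu_{n-1}\|_1$. We bound the last term with~\eqref{eq:potential} and sum, which gives
\[
\|\rho_n-\mu_n\|_1\le\|\rho_0-\mu_0\|_1+C(\mu_0)\big(r+\omega(r)\big).
\]
This can be made arbitrarily small by choosing first $\mu_0$ and then $r$. Since bounded sets of $BV$ are precompact in $L^1$, the set of all the $\rho_n$ is totally bounded. We take for $\mathcal K$ its closure.

The identity is a continuous bijection from the compact space $(\mathcal K,\|\cdot\|_1)$ to $(\mathcal K,D)$, so its inverse is uniformly continuous. By~\eqref{eq:holder} and the Arzel\`a--Ascoli theorem (in the form of~\cite[Proposition~3.3.1]{AGS}), any subsequence of $(\bar\rho^k)$ has a further subsequence converging in $L^1$, uniformly on $[0,T]$, to some $\rho\in C([0,T];L^1)$. We may assume that the convergence also holds a.e.

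\step{3}{A bound for the pressure.}
Fix $d_-<s_-<1<s_+<d_+$. By Markov's inequality, $\Leb(\rho_n<s_+)\ge1-1/s_+$. Also $\int_{\{\rho_n>s_-\}}\rho_n\ge1-s_-$ and $\mathcal K$ is equi-integrable, so $\Leb(\rho_n>s_-)\ge c$ for a uniform $c>0$. We have $\pi_n\le g(s_+)$ on the first set and $\pi_n\ge g(s_-)$ on the second. Integrating $\pi_n-\int\pi_n$ over each of them and using Poincar\'e's inequality, we get $|\int\pi_n|\le C(1+\|\nabla\pi_n\|_1)$.

Let $q:=1+1/d$. By Sobolev's inequality, \eqref{eq:gradients}, \eqref{eq:dissipation} and~\eqref{eq:sumE},
\[
\sum_{n=1}^N\tau\|\pi_n\|_q^2\le C\sum_{n=1}^N\tau\big(1+\|\nabla\pi_n\|_1^2\big)\le C\sum_{n=1}^N\tau\Big(1+\int|\nabla p_n|^2\rho_n\Big)\le C.
\]
After another extraction, $\bar\pi^k$ converges weakly to some $\pi$ in $L^q((0,T)\times\T^d)$.

\step{4}{Passing to the limit.}
Since $\bar\pi^k\in G(\bar\rho^k)$ and $\bar\rho^k\to\rho$ a.e., we have almost everywhere
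\[
g(\rho-)\le\liminf_k\bar\pi^k\le\pi\le\limsup_k\bar\pi^k\le g(\rho+),
\]
where the two middle inequalities follow from Mazur's lemma. Thus $\pi\in G(\rho)$.

Take $\xi$ smooth in~\eqref{eq:discrete}, with $\Lambda=\|\nabla^2\xi\|_\infty$, and integrate by parts the term containing $\nabla\pi_n$. Multiply by $\tau$ and sum over $n\le\lceil t/\tau\rceil$. The total error is $O(\tau)$ by~\eqref{eq:sumE}. Moreover $Q_\eps\xi$ and $Q_{2\eps}\xi$ converge to $\xi$ in $C^2$, and $\nabla U_{\lceil s/\tau\rceil}$ converges uniformly to $\nabla U[\rho(s)]$. In the limit we obtain~\eqref{eq:weak}. This proves the first point of Theorem~\ref{thm:conv}.

\step{5}{Stability of bounded solutions.}
Let $\rho,\rho'\in\Pac$ be bounded by $M$, and let $\delta:=\rho-\rho'$ and $\xi:=(-\Delta)^{-1}\delta$. Then
\begin{equation}\label{eq:drift}
\Big|\int\nabla\xi\cdot\big(\rho\nabla U[\rho]-\rho'\nabla U[\rho']\big)\Big|\le C_dL(1+M)\|\delta\|_{-1}^2.
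\end{equation}
Indeed, with $U=U[\rho]$, the vector field in parentheses is $\delta\nabla U+\rho'\,\nabla W*\delta$. For the first term, an integration by parts gives
\[
\int\delta\,\nabla\xi\cdot\nabla U=\int\nabla^2U\nabla\xi\cdot\nabla\xi-\frac12\int\Delta U|\nabla\xi|^2.
\]
For the second, we use $\nabla W*\delta=-\Delta W*\nabla\xi$ and Young's inequality.

\begin{Lem}\label{lem:stability}
Let $\rho,\rho'$ be weak solutions with parameters $\alpha,\alpha'\ge0$, both starting from $\rho_0$ and bounded by $M$. Then, with $C=C(d,L,M,T)$,
\[
\sup_{t\le T}\|\rho(t)-\rho'(t)\|_{-1}^2+(\alpha+\alpha')\int_0^T\|\rho-\rho'\|_2^2\D t\le C\,|\sqrt\alpha-\sqrt{\alpha'}|^2.
\]
\end{Lem}

\begin{proof}
With $\delta$ and $\xi$ as above, we have
\[
\frac12\|\delta(t)\|_{-1}^2=-\int_0^t\!\!\int\delta\Big(\pi-\pi'+\frac{\alpha\rho-\alpha'\rho'}2\Big)-\int_0^t\!\!\int\nabla\xi\cdot\big(\rho\nabla U[\rho]-\rho'\nabla U[\rho']\big).
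\]
To see this, differentiate $\frac12\|P_r\delta\|_{-1}^2$ using~\eqref{eq:weak}. This gives the same right-hand side with the factors $\delta$ and $\nabla\xi$ replaced by $P_{2r}\delta$ and $P_{2r}\nabla\xi$. As $\delta$ is bounded, we can let $r\to0$ by dominated convergence.

Since $G$ is monotone, $\delta(\pi-\pi')\ge0$. Using $(\alpha-\alpha')^2\le2(\alpha+\alpha')|\sqrt\alpha-\sqrt{\alpha'}|^2$, we also have
\[
\delta\,\frac{\alpha\rho-\alpha'\rho'}2=\frac{\alpha+\alpha'}4\delta^2+\frac{\alpha-\alpha'}4(\rho+\rho')\delta\ge\frac{\alpha+\alpha'}8\delta^2-M^2|\sqrt\alpha-\sqrt{\alpha'}|^2.
\]
We conclude with~\eqref{eq:drift} and Gr\"onwall's lemma.
\end{proof}

If $\rho_0$ is bounded, Lemma~\ref{lem:bounds} gives
\begin{equation}\label{eq:M}
\rho_n\le M:=e^{dL(T+1)}\|\rho_0\|_\infty,\qquad n\le N.
\end{equation}
So all limit points are bounded weak solutions, and Lemma~\ref{lem:stability} shows that there is only one such solution.

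Now let $W=0$. The density $P_r\rho_0$ is bounded and has finite energy, so the scheme starting from it converges. By contraction, it stays within $\|P_r\rho_0-\rho_0\|_1$ of $\bar\rho^k$. Letting $r\to0$ shows that $(\bar\rho^k)$ is a Cauchy sequence. Theorem~\ref{thm:conv} is proved.

\step{6}{Hilbertian bounds.}
In Steps 6 to 8, $\rho_0$ is bounded and $C$ depends only on $C_0$ and the quantities listed in Theorem~\ref{thm:rate}. This is the case of the constant in~\eqref{eq:sumE}, since $H(\rho_0)\le\log\|\rho_0\|_\infty$.

By~\eqref{eq:gradients}, \eqref{eq:dissipation} and~\eqref{eq:M},
\begin{equation}\label{eq:H1}
\tau\big(\|\nabla\pi_n\|_2^2+\|j_n\|_2^2+\kappa^2\|\nabla\rho_n\|_2^2\big)\le CE_n,\qquad1\le n\le N.
\end{equation}
We need two standard inequalities. The first follows from Fourier series:
\begin{equation}\label{eq:fourier}
\|(P_s-I)u\|_{-1}\le\frac s2\|\nabla u\|_2,\qquad\|(Q_s-I)u\|_{-1}\le\frac s2\|\nabla u\|_2.
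\end{equation}
The second is Loeper's inequality~\cite{Loe}: $\|\mu-\nu\|_{-1}\le\sqrt M\,D(\mu,\nu)$ if $\mu,\nu\le M$. It holds on the torus because the geodesic from $\mu$ to $\nu$ stays below $M$~\cite{CMS}, so that $|\int\xi(\mu-\nu)|\le\sqrt M\|\nabla\xi\|_2D(\mu,\nu)$.

Write $\rho_n-\rho_{n-1}=(I-K)\rho_n+(K\rho_n-\rho_{n-1})$ and $Q_\eps\rho_{n-1}-\rho_n=Q_\eps(\rho_{n-1}-\rho_n)+(Q_\eps-I)\rho_n$. The two inequalities, with~\eqref{eq:dissipation} and~\eqref{eq:H1}, give
\begin{equation}\label{eq:increment}
\|\rho_n-\rho_{n-1}\|_{-1}+\|Q_\eps\rho_{n-1}-\rho_n\|_{-1}\le C\sqrt{\tau E_n}.
\end{equation}
Let $\hat\rho$ be the piecewise affine curve with $\hat\rho(t_n)=\rho_n$. By~\eqref{eq:sumE},
\begin{equation}\label{eq:boundsdiscrete}
\int_0^T\big(\|\partial_t\hat\rho\|_{-1}^2+\|\nabla\bar\pi\|_2^2+\kappa^2\|\nabla\bar\rho\|_2^2\big)\D t\le C.
\end{equation}

Let $\rho:=\rho^\kappa$ be the bounded solution whose parameter is exactly $\kappa$. By Theorem~\ref{thm:conv}, it is the limit of schemes with the same ratio $\kappa$ and vanishing time step. So $\rho\le M$, and by lower semicontinuity it has a pressure $\pi$ such that
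\begin{equation}\label{eq:boundslimit}
\int_0^T\big(\|\partial_t\rho\|_{-1}^2+\|\nabla\pi\|_2^2+\kappa^2\|\nabla\rho\|_2^2\big)\D t\le C.
\end{equation}
Here the bound on $\partial_t\rho$ follows from the other two and from the equation.

\step{7}{The error estimate in $H^{-1}$.}
Set $\delta:=\bar\rho-\rho$, $\hat\delta:=\hat\rho-\rho$ and $\xi:=(-\Delta)^{-1}\delta=\frac12\int_0^\infty P_s\delta\D s$. At each time $|\delta|\le M$ and $\int\delta=0$, so
\[
\|\nabla P_s\delta\|_\infty\le CMs^{-1/2},\qquad\|\nabla^2P_s\delta\|_\infty\le CMs^{-1}e^{-s}.
\]
Using the first bound for $s\le\tau^2$ and the second for $s\ge\tau^2$, we see that $\xi(t)$ is $C^1$ and satisfies~\eqref{eq:modulus} with
\[
\Lambda=C|\log\tau|.
\]
This is the only source of the logarithm. If $d=1$, then $\xi''=-\delta$ and we can take $\Lambda=M$.

For a.e.\ $t\in(t_{n-1},t_n)\cap(0,T)$, we use $\xi(t)$ in~\eqref{eq:discrete}. The operators $Q_\eps$ and $Q_{2\eps}$ can be removed at a small cost. Indeed, by~\eqref{eq:increment}, \eqref{eq:fourier} and~\eqref{eq:H1},
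\begin{gather*}
\kappa\Big|\int\delta\,(Q_\eps\rho_{n-1}-\rho_n)\Big|\le C\kappa\|\nabla\delta\|_2\sqrt{\tau E_n},\\
\Big|\int(Q_{2\eps}-I)\nabla\xi\cdot j_n\Big|\le\|(Q_{2\eps}-I)\delta\|_{-1}\|j_n\|_2\le\eps\|\nabla\delta\|_2\|j_n\|_2\le C\kappa\|\nabla\delta\|_2\sqrt{\tau E_n}.
\end{gather*}
Both quantities are at most $C(E_n+\tau\kappa^2\|\nabla\delta\|_2^2)$. Replacing $U_n$ by $U[\rho_n]$ costs at most $C\tau\le CE_n$. Therefore
\[
\int\xi\,\partial_t\hat\rho=-\int\delta\Big(\bar\pi+\frac\kappa2\bar\rho\Big)-\int\bar\rho\,\nabla U[\bar\rho]\cdot\nabla\xi+r(t),
\]
where $|r(t)|\le C(|\log\tau|E_n+\tau\kappa^2\|\nabla\delta\|_2^2)$. By~\eqref{eq:sumE}, \eqref{eq:boundsdiscrete} and~\eqref{eq:boundslimit},
\begin{equation}\label{eq:r}
\int_0^T|r(t)|\D t\le C\tau|\log\tau|.
\end{equation}
Thanks to~\eqref{eq:boundslimit}, the pair $(\rho,\pi)$ satisfies the same identity for a.e.\ $t$, with no remainder. Subtract the two, and use $\delta(\bar\pi-\pi)\ge0$ and~\eqref{eq:drift}. With $\langle\cdot,\cdot\rangle_{-1}$ the scalar product of $\|\cdot\|_{-1}$, we get
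\[
\langle\partial_t\hat\delta,\delta\rangle_{-1}+\frac\kappa2\|\delta\|_2^2\le C\|\delta\|_{-1}^2+|r|.
\]
Since $\|\hat\delta-\delta\|_{-1}\le\tau\|\partial_t\hat\rho\|_{-1}$, it follows that
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\hat\delta\|_{-1}^2+\frac\kappa2\|\delta\|_2^2\le C\|\hat\delta\|_{-1}^2+|r|+C\tau\big(\|\partial_t\hat\rho\|_{-1}^2+\|\partial_t\rho\|_{-1}^2\big).
\]
We have $\hat\delta(0)=0$. Gr\"onwall's lemma and~\eqref{eq:boundsdiscrete}--\eqref{eq:r} give
\[
\sup_{t\le T}\|\hat\delta(t)\|_{-1}^2+\kappa\int_0^T\|\delta\|_2^2\D t\le C\tau|\log\tau|.
\]
Finally, $\|\hat\delta-\delta\|_{-1}\le C\sqrt\tau$ by~\eqref{eq:increment} and~\eqref{eq:sumE}. This proves~\eqref{eq:rate} for $\alpha=\kappa$. The general case follows from Lemma~\ref{lem:stability} applied to $\rho^\kappa$ and $\rho^\alpha$.

\step{8}{The error in the Wasserstein distance and in $L^1$.}
If $\mu,\nu\in\Pac$ are bounded and $\mu\ge m'>0$, then $D(\mu,\nu)\le2\|\mu-\nu\|_{-1}/\sqrt{m'}$, see~\cite{RPey}. Indeed, the curve $(1-s)\mu+s\nu$ has speed at most $\|\mu-\nu\|_{-1}/\sqrt{(1-s)m'}$. If $\rho_0\ge m$, then $\bar\rho\ge m/C$ by Lemma~\ref{lem:bounds}, and (a) follows.

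Under the assumptions of (b), \eqref{eq:BV} and~\eqref{eq:M} bound $|\rho_n|_{BV}$ uniformly in $\tau$, $\eps$ and $n\le N$. The same bound holds for $\rho^\alpha(t)$ by lower semicontinuity. For $u:=\bar\rho(t)-\rho^\alpha(t)$, we obtain
\[
\|u\|_1\le\|u-P_\eta u\|_1+\|P_\eta u\|_2\le C\Big(\sqrt\eta\,|u|_{BV}+\frac{\|u\|_{-1}}{\sqrt\eta}\Big)\le C'\sqrt\eta.
\]
This completes the proof of Theorem~\ref{thm:rate}.

\step{9}{The local error for a smooth solution.}
Let $\rho:=\rho^\alpha$ be as in Theorem~\ref{thm:smooth}. Constants may now depend on $\rho$, $f$, $V$ and $W$, but not on $\tau$ or $\kappa$. We may assume that $\tau$ is small, since the error is always at most $2$. We claim that for $0<t_n\le T$,
\begin{equation}\label{eq:local}
\big\|S_{U[\rho(t_n)]}\rho(t_{n-1})-\rho(t_n)\big\|_1\le C\tau\big(\tau+|\kappa-\alpha|\big).
\end{equation}

The function $\Phi:=-f'(\rho)-U[\rho]$ is smooth, and $\partial_t\rho+\Div(\rho\nabla\Phi)=\frac\alpha2\Delta\rho$. Let $b:=e^{\Phi(t_n)/\kappa}$ and $a:=\rho(t_{n-1})/Kb$. For $t\in[t_{n-1},t_n]$, set
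\[
\varphi(t):=\kappa\log P_{\kappa(t_n-t)}b,\qquad\mu(t):=\big(P_{\kappa(t-t_{n-1})}a\big)\big(P_{\kappa(t_n-t)}b\big).
\]
Then $\varphi(t_n)=\Phi(t_n)$, $\mu(t_{n-1})=\rho(t_{n-1})$ and $\mu(t_n)=bKa$. Differentiating gives the usual equations of a Schr\"odinger bridge:
\[
\partial_t\varphi+\frac12|\nabla\varphi|^2+\frac\kappa2\Delta\varphi=0,\qquad\partial_t\mu+\Div(\mu\nabla\varphi)=\frac\kappa2\Delta\mu.
\]

Let $y(t):=\max_{1\le|\beta|\le4}\|\partial_x^\beta\varphi(t)\|_\infty$. For such $\beta$, the function $(\partial_t+\nabla\varphi\cdot\nabla+\frac\kappa2\Delta)\partial_x^\beta\varphi$ is a linear combination of products of two space derivatives of $\varphi$, each of order between $1$ and $|\beta|$. The maximum principle gives $y(t)\le y(t_n)+C_d\int_t^{t_n}y^2$. For small $\tau$, $y$ is therefore bounded independently of $\kappa$. The equation then gives $\|\partial_t\varphi\|_{C^2}\le C$, and hence $\|\varphi(t)-\Phi(t)\|_{C^2}\le C\tau$.

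It follows that $\rho$ solves the same linear equation as $\mu$, up to the source term
\[
\Div\big(\rho\nabla(\varphi-\Phi)\big)+\frac{\alpha-\kappa}2\Delta\rho=O\big(\tau+|\kappa-\alpha|\big).
\]
This linear equation is contractive in $L^1$, so $\|bKa-\rho(t_n)\|_1\le C\tau(\tau+|\kappa-\alpha|)$. Lemma~\ref{lem:comparison}, with $\nu_*=\rho(t_n)$, $p_*=f'(\nu_*)$ and $a_*=a$, yields~\eqref{eq:local}.

\step{10}{Summing the local errors.}
Let $x_n:=\|\rho_n-\rho(t_n)\|_1$. By~\eqref{eq:admissible}, $\|U_n-U[\rho(t_n)]\|_{C^2}\le C(x_n+\tau)$. Compare $\rho_n$ successively with $S_{U_n}\rho(t_{n-1})$, $S_{U[\rho(t_n)]}\rho(t_{n-1})$ and $\rho(t_n)$. By contraction, \eqref{eq:potential} and~\eqref{eq:local},
\[
x_n\le x_{n-1}+C\tau(x_n+\tau)+C\tau\big(\tau+|\kappa-\alpha|\big).
\]
Since $x_0=0$, the discrete Gr\"onwall lemma proves Theorem~\ref{thm:smooth}.\qed

\section{Other schemes and optimality of the rates}\label{sec:complements}

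\subsection{Proof of Corollary~\ref{cor:other}}

\noindent\underline{First point}. Let $\tilde\sigma$ be the probability density on $\T^d$ which is proportional to $\Gauss_\eps$ on $[-\frac12,\frac12]^d$. Let $\tilde K$ be the convolution with $\tilde\sigma$, and $\tilde R:=\tilde\sigma(y-x)\D x\D y$. Up to a constant, the new cost is $\eps\min_\gamma H(\gamma|\tilde R)$. Let $(\tilde\rho_n)$ be the corresponding scheme, and $U_n:=U[\tilde\rho_n]$.

The proofs of Proposition~\ref{prop:step} and Corollary~\ref{cor:frozen} use only that the kernel is an even, positive, Lipschitz probability density. So at step $n$ there are $a$, a continuous $p\in\partial f(\tilde\rho_n)$ and $b=e^{-(p+U_n)/\kappa}$ such that the optimal plan between $\tilde\rho_{n-1}$ and $\tilde\rho_n$ is $\gamma_n=a(x)b(y)\tilde R$. Define $\rho_n:=S_{U_n}\rho_{n-1}$, using the heat kernel. The functions $aKb$ and $bKa$ are the marginals of $(\sigma_\eps/\tilde\sigma)\gamma_n$. Hence Lemma~\ref{lem:comparison}, with $(\nu_*,p_*,a_*)=(\tilde\rho_n,p,a)$, gives
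\begin{equation}\label{eq:kernels}
\|\rho_n-\tilde\rho_n\|_1\le\|\rho_{n-1}-\tilde\rho_{n-1}\|_1+2\int\Big|\frac{\sigma_\eps}{\tilde\sigma}(y-x)-1\Big|\D\gamma_n.
\end{equation}

Let $h_n:=H(\gamma_n|\tilde\rho_{n-1}\tilde R)$, and use $\tilde K\tilde\rho_{n-1}$ as a competitor. Since $\tilde\sigma$ is even with second moment $O(\eps)$, Jensen's inequality and a Taylor expansion of $V$ and $W$ give
\[
\kappa h_n+\mathcal F(\tilde\rho_n)\le\mathcal F(\tilde K\tilde\rho_{n-1})\le\mathcal F(\tilde\rho_{n-1})+C\eps.
\]
Thus $\sum_{n\le N}\eps h_n\le C\tau$.

Let $\Omega$ be the set of pairs $(x,y)$ with $y-x\notin[-\frac14,\frac14]^d+\Z^d$. For $z\in[-\frac12,\frac12]^d$ we have
\[
\frac{\sigma_\eps(z)}{\Gauss_\eps(z)}=\sum_{k\in\Z^d}e^{-(|k|^2+2k\cdot z)/(2\eps)}.
\]
As $\eps\le\bar\alpha$, this sum is bounded, and it equals $1+O(e^{-1/(4\eps)})$ on $[-\frac14,\frac14]^d$. With the Gaussian tail bound and $c:=1/64$, we find
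\[
\Big|\frac{\sigma_\eps}{\tilde\sigma}(y-x)-1\Big|\le C\big(e^{-c/\eps}+\mathbf 1_\Omega(x,y)\big),\qquad(\tilde\rho_{n-1}\tilde R)(\Omega)\le Ce^{-2c/\eps}.
\]
The entropy inequality $\int u\D\gamma\le H(\gamma|\gamma')+\log\int e^u\D\gamma'$, applied to $u=\frac c\eps\mathbf 1_\Omega$, gives $\gamma_n(\Omega)\le C\eps(h_n+e^{-c/\eps})$. Since $e^{-c/\eps}\le C\tau^2$, the integral in~\eqref{eq:kernels} is at most $C(\eps h_n+\tau^2)$. Summing, we obtain
\[
\max_{n\le N}\|\rho_n-\tilde\rho_n\|_1\le C\tau.
\]
So $(\rho_n)$ satisfies~\eqref{eq:admissible} with $\lambda_n=\tilde\rho_n$, and Section~\ref{sec:proof} applies to it. The conclusions pass to $(\tilde\rho_n)$, since $D(\rho_n,\tilde\rho_n)^2\le C\|\rho_n-\tilde\rho_n\|_1\le C\tau$.

\bigskip\noindent\underline{Second point}. Fix $\tau\le\tau_0$, let $(\rho_n)$ be a classical JKO sequence with $\rho_0$ bounded, and let $U_n:=U[\rho_n]$. As in Corollary~\ref{cor:frozen}, $\rho_n$ minimizes
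\[
I_n(\nu):=\frac{D(\rho_{n-1},\nu)^2}{2\tau}+\int\{U_n\nu+f(\nu)\}
\]
over $\Pac$. It is the only minimizer: optimal plans from a density are induced by maps, so $D(\rho_{n-1},\cdot)^2$ is strictly convex.

We show by induction that $\rho_n$ is bounded and that $\nu_\eps:=S_{U_n}\rho_{n-1}$ converges to $\rho_n$ in $L^1$ as $\eps\to0$. Suppose that $\rho_{n-1}$ is bounded. The family $(\nu_\eps)$ is uniformly bounded by Lemma~\ref{lem:bounds}. It is precompact in $L^1$ by the claim of Step~2, whose proof does not use the last condition in~\eqref{eq:admissible}. Let $\nu$ be a limit point.

The bound $\sigma_\eps(y-x)\le C\eps^{-d/2}e^{-\dist(x,y)^2/(2\eps)}$ gives $D_\eps^2\ge D^2-C\eps|\log\eps|$ for small $\eps$. Moreover $D_\eps(\mu,\nu')\to D(\mu,\nu')$ for fixed densities of finite entropy, see~\cite{BM,CDPS}. Passing to the limit in the minimality of $\nu_\eps$ for~\eqref{eq:frozen}, we get $I_n(\nu)\le I_n(P_r\rho_n)$ for all $r>0$. Since $\int f(P_r\rho_n)\le\int f(\rho_n)$, letting $r\to0$ gives $I_n(\nu)\le I_n(\rho_n)$. Hence $\nu=\rho_n$, which completes the induction.

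By contraction, the sequence defined by $\rho^\eps_0:=\rho_0$ and $\rho^\eps_n:=S_{U_n}\rho^\eps_{n-1}$ converges to $\rho_n$ in $L^1$ for each $n\le N$, and it is uniformly bounded. For small $\eps$ it satisfies~\eqref{eq:admissible} with $\lambda_n=\rho_n$ and $C_0=1$. We apply the estimates of Section~\ref{sec:proof} to it and let $\eps\to0$.\qed

\subsection{Three examples}\label{sec:optimal}

All errors below are measured at grid times, so they do not come from the interpolation in time.

\paragraph*{The power $\tau^{1/2}$ in~\eqref{eq:rate}.}
Take $f(s)=s\log s$, $V=W=0$ and $\kappa=\alpha=1$, so that $\rho^\alpha(t)=P_{3t}\rho_0$. First let $\tau=\eps=1$, and set $q:=e^{-2\pi^2}$ and $c(x):=\cos(2\pi x_1)$, so that $Kc=qc$. For small $\theta>0$, let
\[
a:=1+\theta c,\qquad\nu:=\sqrt{Ka},\qquad\mu:=aK(1/\nu).
\]
The functions $\mu$ and $\nu$ have the same mass $1+O(\theta^2)$. Call $\rho_0$ and $\rho_1$ their normalizations. They solve~\eqref{eq:system}, in which $b$ is here proportional to $1/\nu$. Expanding in $\theta$,
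\[
\rho_0=1+\theta\Big(1-\frac{q^2}2\Big)c+O(\theta^2),\qquad\rho_1=1+\frac{\theta q}2c+O(\theta^2).
\]
Hence $\rho_1-P_3\rho_0=\frac{\theta q}2(1-q^2)^2c+O(\theta^2)$, and we fix $\theta$ so that this is not zero.

For an integer $k\ge1$, the first step from $\rho_0(k\,\cdot)$ with $\tau=\eps=k^{-2}$ is $\rho_1(k\,\cdot)$. The error at time $\tau$ is then exactly $\|\rho_1-P_3\rho_0\|_{-1}\sqrt\tau$, while the quantities on which $C$ depends in~\eqref{eq:rate} do not change with $k$.

\paragraph*{The term $\sqrt\kappa$ when $\alpha=0$.}
Take $f=V=W=0$, $\rho_0=1+\cos(2\pi kx_1)$ and $\kappa=k^{-2}$. Then $\rho_n=P_{n\eps}\rho_0$, while the solution with $\alpha=0$ is stationary. For every $\tau$ dividing $T$, the $H^{-1}$ error at time $T$ equals $\sqrt\kappa\,(1-e^{-2\pi^2T})/(2\sqrt2\,\pi)$.

\paragraph*{The order $\tau$ in Theorem~\ref{thm:smooth}.}
Take $f=W=0$ and $\kappa=\alpha=1$. Let $V$ be smooth and nonconstant, normalized so that $b:=e^{-V}$ satisfies $\int b^2=1$. Then $\rho_0:=b^2$ is a stationary solution of~\eqref{eq:PDE}. One step of the scheme is the linear map $S\mu=bK(\mu/Kb)$, which is a contraction of $L^1$. It fixes the function $bKb=\rho_0+\tau\zeta+O(\tau^2)$, where $\zeta:=\frac12b\Delta b$. Therefore, in $L^1$ and uniformly in $n$,
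\[
\rho_n-\rho_0=\tau(\zeta-S^n\zeta)+O(\tau^2).
\]
Let $\zeta(t)$ solve the linear equation~\eqref{eq:PDE} with initial value $\zeta$. Write $\zeta$ as a linear combination of two smooth positive densities. Theorem~\ref{thm:smooth} then gives $S^n\zeta\to\zeta(t)$ when $\tau=t/n$ and $n\to\infty$.

The stationary solutions are the multiples of $b^2$. If $\zeta$ were one of them, $\Delta b$ would be a multiple of $b>0$, hence zero since $\int\Delta b=0$, and $V$ would be constant. So $\zeta(t)\ne\zeta$ for some $t\le T$. At that time, $\|\rho_n-\rho^\alpha(t)\|_1/\tau$ converges to $\|\zeta-\zeta(t)\|_1>0$.

\end{document}
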